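\documentclass{amsart}
\usepackage{mathrsfs}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem2}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Classification of wild Kummer singularities]{The Classification of Wild Kummer Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give explicit equations for the singularities of the Kummer variety of an arbitrary abelian variety of dimension $g\geq 2$ in characteristic $2$. The embedding dimension is always $2^g-1$, and two such singularities are isomorphic if and only if the $2$-torsion group schemes are isomorphic. The proof extends Artin's normal form for wild involutions to all dimensions.
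\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $A$ be an abelian variety of dimension $g\geq 2$ over an algebraically closed field $k$ of characteristic $2$, with sign involution $\iota$. The singular points of the Kummer variety $X=A/\iota$ are the images of the $2$-torsion points. Since $\iota$ cannot be linearized at these points, the singularities depend on $A$. For $g=2$ they were determined by Shioda \cite{shioda} and Katsura \cite{katsura}, see also \cite{artin, schroeer, matsumoto}. In higher dimension, Schilson \cite{schilson} computed them for products of elliptic curves, and thereby for all abelian varieties of $2$-rank $g$ or $g-1$. He found the embedding dimension $2^g-1$ in these cases and asked whether this value holds in general (\cite{schilson}, Question~5.1). In this paper we compute and classify the singularities for all abelian varieties.

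The answer depends on the group scheme $A[2]$. By a theorem of Kraft, the covariant Dieudonn\'e module of its identity component is generated, as a module on which $FV=VF=0$, by elements $\gamma_1,\ldots,\gamma_g$ with defining relations
\[
F\gamma_{\pi(i)}=V^{h_i-1}\gamma_i .
\]
Here $\pi$ is a permutation of $\{1,\ldots,g\}$ and the $h_i\geq 1$ are integers. We say that $A[2]$ has \emph{type} $(\pi,h)$.

To write down the equations, take indeterminates $X_1,\ldots,X_g$ and $T_M$ for the subsets $M\subset\{1,\ldots,g\}$ with $|M|\geq 2$. Given power series $a_1,\ldots,a_g$ in the $X_i$, put
\[
X_M=\prod_{i\in M}X_i,\qquad a_M=\prod_{i\in M}a_i,\qquad T_\emptyset=0,\qquad T_{\{i\}}=a_i ,
\]
and consider the elements
\begin{align}
\rho_D&=\sum_{L\subsetneq D}a_{D\sm L}\,T_L, \tag{R1}\label{R1}\\
\rho_{K,M}&=T_KT_M+\sum_{L\subsetneq K\cap M}a_{(K\cap M)\sm L}\,X_L\,T_{(K\cup M)\sm L} \tag{R2}\label{R2}\\
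&\qquad\qquad+X_{K\cap M}\sum_{L\subsetneq K\sm M}a_{(K\sm M)\sm L}\,T_{L\cup(M\sm K)} .\notag
\end{align}
We take one element $\rho_D$ for each subset with $|D|\geq 3$, and one element $\rho_{K,M}$ for each unordered pair of subsets with $|K|,|M|\geq2$. The case $K=M$ is allowed, and each pair may be ordered in either way.

\begin{theorem2}
Let $A$ be an abelian variety of dimension $g\geq 2$ over an algebraically closed field $k$ of characteristic $2$, and let $A[2]$ have type $(\pi,h)$.
\begin{itemize}
\item[$(i)$] The completed local ring of $A/\iota$ at each singular point is isomorphic to
\[
k\llbracket X_i,\,T_M \mid 1\leq i\leq g,\ |M|\geq 2\rrbracket/J,
\]
where $J$ is minimally generated by the elements \eqref{R1} and \eqref{R2} with
\[
a_i=X_{\pi(i)}^{2^{h_i-1}} .
\]
Its embedding dimension is $2^g-1$.
\item[$(ii)$] For two abelian varieties $A$ and $B$ of dimension $g$, these $k$-algebras are isomorphic if and only if the group schemes $A[2]$ and $B[2]$ are isomorphic.
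\end{itemize}
In particular, the principally polarized abelian varieties of dimension $g$ give exactly $2^g$ singularities, one for each Ekedahl--Oort stratum.
\end{theorem2}

The singularities of \cite{schilson} are the $g+1$ cases with $\pi=\mathrm{id}$ and all $h_i\in\{1,2\}$. As an application of the equations, we show that for $g\geq 3$ the Kummer variety has canonical singularities, and hence is not rational, unless $A$ is a superspecial threefold. For $g\geq 4$ it has terminal singularities unless $A$ is a superspecial fourfold.

The proof rests on a general result on involutions. Artin \cite{artin} showed that an involution of $k\llbracket u_1,u_2\rrbracket$ with an isolated fixed point has the form $u_i\mapsto u_i+a_i$ in suitable coordinates, where the $a_i$ are power series in the norms of the coordinates. Lorenzini and Schr\"oer \cite{ls} studied actions of this shape in every dimension and characteristic, under the name \emph{moderately ramified}. They derived the shape from five axioms, which they verified for all isolated involutions in dimension two, and they found generators for the invariants of a class of such actions in dimension three. We prove that in characteristic $2$ Artin's normal form holds in every dimension, with no further axioms. It even suffices that the fixed scheme be a complete intersection.

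The traces and norms that generate our rings are those found by Richman \cite{richman} for linear actions. The relations \eqref{R1} and \eqref{R2} are specializations of those of Campbell and Wehlau \cite{cw}, which were first applied to Kummer varieties in \cite{schilson}. The passage to formal groups goes back to Katsura \cite{katsura}.

Section~1 contains the normal form, and shows that an involution with an isolated fixed point is determined modulo the square of its fixed ideal. In Section~2 we compute the ring of invariants. In Section~3 we apply this to formal groups and prove the main theorem. Section~4 treats discrepancies, and Section~5 lists two questions that we leave open.

\section{Wild involutions}

In this section and the next, $k$ is any field of characteristic $2$. Let $R$ be a formal power series ring in $n$ variables over $k$, with maximal ideal $\m$, and let $\sigma$ be a $k$-automorphism of order $2$. We write $\Tr(f)=f+\sigma(f)$ and $\N(f)=f\sigma(f)$. The trace is $R^\sigma$-linear with kernel $R^\sigma$, and
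\begin{align}
\Tr(ff')&=\Tr(f)f'+\sigma(f)\Tr(f'),\label{leibniz}\\
\N(f+f')&=\N(f)+\N(f')+\Tr(f\sigma(f')).\label{norm}
\end{align}
The \emph{fixed ideal} $I\subset\m$ is the ideal of $R$ generated by all traces. It defines the fixed scheme of $\sigma$.

\emph{We assume throughout that $I$ is generated by a regular sequence, of length $c$.}

By \eqref{leibniz} we have $\Tr(\m^2)\subset\m I$, so the trace induces a surjection
\begin{equation}\label{cotangent}
\m/\m^2\longrightarrow I/\m I .
\end{equation}
Thus $I$ can always be generated by $n$ elements, and our assumption holds with $c=n$ whenever the fixed point is isolated.

Choose $u_1,\ldots,u_c\in\m$ whose traces $t_i=\Tr(u_i)$ generate $I$. The $t_i$ form a regular sequence of invariant elements. For $M\subset\{1,\ldots,c\}$ put $u_M=\prod_{i\in M}u_i$.

\begin{lemma}\label{koszul}
\begin{itemize}
\item[$(i)$] We have $R^\sigma\cap I^{m+1}=\Tr(I^m)$ for all $m\geq 0$.
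\item[$(ii)$] The ring $R/I$ is free over the image of $R^\sigma$, with the $u_M$ as a basis.
\end{itemize}
\end{lemma}

\begin{proof}
The graded ring $\bigoplus_m I^m/I^{m+1}$ is the polynomial ring $(R/I)[t_1,\ldots,t_c]$. Since the $t_i$ are invariant, we have $\Tr(I^m)\subset I^{m+1}$. Hence the trace induces an operator $\partial$ of degree one on this ring, which commutes with multiplication by the $t_i$ and satisfies $\partial^2=0$. For $f\in R/I$ write
\[
\partial f=\sum_i\xi_i(f)\,t_i .
\]
By \eqref{leibniz} the $\xi_i$ are derivations of $R/I$, and $\xi_i(u_j)=\delta_{ij}$. The equation $0=\partial^2f=\sum_{i,j}\xi_j\xi_i(f)\,t_it_j$ shows that $\xi_i^2=0$ and $\xi_i\xi_j=\xi_j\xi_i$.

Let $C=\bigcap_i\ker(\xi_i)$. Each $f\in R/I$ can be written uniquely as $f_0+u_1f_1$ with $f_0,f_1\in\ker(\xi_1)$, namely with $f_1=\xi_1(f)$. The subring $\ker(\xi_1)$ contains $u_2,\ldots,u_c$ and is stable under $\xi_2,\ldots,\xi_c$. By induction, the $u_M$ form a basis of $R/I$ over $C$. The operator $\partial$ is $C[t_1,\ldots,t_c]$-linear, and
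\[
\partial(u_M)=\sum_{i\in M}t_i\,u_{M\sm\{i\}} .
\]
So $\partial$ is the Koszul differential of the indeterminates $t_1,\ldots,t_c$ over $C$. Its homology is $C$, which lies in $I^0/I^1$.

Now let $f\in R^\sigma\cap I^{m+1}$. Its class in $I^{m+1}/I^{m+2}$ is a cycle, hence a boundary. Thus there is $w_m\in I^m$ with $f+\Tr(w_m)\in R^\sigma\cap I^{m+2}$. Repeating the argument gives $w_j\in I^j$ for all $j\geq m$ with $f=\Tr(\sum_j w_j)$. This proves $(i)$.

For $(ii)$ we have to identify $C$ with the image of $R^\sigma$, which it clearly contains. If the class of $f\in R$ lies in $C$, then $\Tr(f)\in R^\sigma\cap I^2$. By $(i)$ we have $\Tr(f)=\Tr(w)$ for some $w\in I$, so $f+w$ is an invariant representative.
\end{proof}

Call a regular system of parameters $u_1,\ldots,u_c,z_1,\ldots,z_{n-c}$ \emph{adapted} if the $z_j$ are invariant. By \eqref{cotangent}, the traces $t_i=\Tr(u_i)$ then give a basis of $I/\m I$. It follows that for $f\in\m$
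\begin{equation}\label{linearpart}
\Tr(f)\in\m I\quad\Longleftrightarrow\quad f\in\textstyle\sum_j kz_j+\m^2 .
\end{equation}
We always denote the norms of the $u_i$ by $x_i=\N(u_i)=u_i^2+t_iu_i$.

\begin{lemma}\label{adapted}
Adapted systems exist. For each of them, $P=k\llbracket x,z\rrbracket$ is a power series ring over which $R$ is free with basis $(u_M)$. Moreover,
\[
R^\sigma=P+\Tr(R)\qquad\text{and}\qquad I=(P\cap I)R .
\]
\end{lemma}

\begin{proof}
Choose $u_1,\ldots,u_c$ as in Lemma~\ref{koszul}. They are linearly independent modulo $\m^2$ by \eqref{cotangent}. We have $R=\sum_MR^\sigma u_M+I$, and $I$ is generated by invariants. Hence $\m$ is generated by the $u_i$ together with invariant elements, and we can complete the $u_i$ to an adapted system.

Now take any adapted system. Applying \eqref{linearpart} to the invariant element $t_i$ gives $x_i\equiv u_i^2$ modulo $(z)+\m^3$. So the initial forms of the $x_i$ in $R/(z)$ are the regular sequence $u_1^2,\ldots,u_c^2$, and the $u_M$ form a $k$-basis of $R/(x,z)$. Thus $x,z$ is a system of parameters of the regular ring $R$, which proves the statement on freeness.

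Compare this basis with Lemma~\ref{koszul}~$(ii)$. We see that $P$ and $R^\sigma$ have the same image in $R/I$, so $R^\sigma=P+(R^\sigma\cap I)=P+\Tr(R)$. We also see that an element $\sum p_Mu_M$ with $p_M\in P$ lies in $I$ only if all $p_M$ do.
\end{proof}

The next theorem is due to Artin \cite{artin} for $n=c=2$.

\begin{theorem}\label{normalform}
There are an adapted system $u,z$ and power series $a_1,\ldots,a_c$ in $k\llbracket X_1,\ldots,X_c,Z_1,\ldots,Z_{n-c}\rrbracket$ such that
\[
\sigma(u_i)=u_i+a_i(x,z),\qquad 1\leq i\leq c .
\]
\end{theorem}

\begin{proof}
The ring $R^\sigma$ is finite over $P$, so it is a complete noetherian local ring. Consider its ideals $\mathfrak b_d=\Tr(\m^d)\subset\m^d$. For every $d\geq 2$ we construct an adapted system and power series $a_i$ with
\begin{equation}\label{approx}
\Tr(u_i)\equiv a_i(x,z)\pmod{\mathfrak b_d}.
\end{equation}

For $d=2$ take any adapted system. Lemma~\ref{adapted} gives $I=(P\cap I)+\m I$, so $t_i=a_i(x,z)+f_i$ with $f_i\in R^\sigma\cap\m I$. By Lemma~\ref{koszul} the element $f_i$ is a trace, and by \eqref{linearpart} it lies in $\mathfrak b_2$.

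Suppose that \eqref{approx} holds for some $d\geq 2$. There are homogeneous polynomials $w_i$ of degree $d$ in $u,z$ such that $u_i'=u_i+w_i$ satisfies $\Tr(u_i')\equiv a_i(x,z)$ modulo $\mathfrak b_{d+1}$. The system $u',z$ is again adapted. A monomial $\lambda u^\alpha z^\beta$ has norm $\lambda^2x^\alpha z^{2\beta}$, so \eqref{norm} gives
\[
x_i'=\N(u_i')\equiv x_i+\psi_i(x,z)\pmod{\mathfrak b_{d+1}}
\]
with polynomials $\psi_i\in(X,Z)^d$. The substitution $X\mapsto X+\psi$, $Z\mapsto Z$ is invertible. Hence there are power series $a_i'$ with $a_i'(X+\psi,Z)=a_i(X,Z)$, and
\[
\Tr(u_i')\equiv a_i(x,z)\equiv a_i'(x',z)\pmod{\mathfrak b_{d+1}} .
\]
Since $u_i'\equiv u_i$ modulo $\m^d$ and $a_i'\equiv a_i$ modulo $(X,Z)^d$, the process converges, and the limit has the required property.
\end{proof}

In this proof the series $a_i$ change at each step. If the fixed point is isolated and the initial error lies in $I^2$, they can be kept fixed. Note that $I\subset\m^2$ for an isolated fixed point, by \eqref{linearpart} applied to the $t_i$.

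\begin{prop}\label{rigid}
Let $c=n$. Suppose that a regular system of parameters $u_1,\ldots,u_n$ and power series $a_i\in k\llbracket X_1,\ldots,X_n\rrbracket$ satisfy $\Tr(u_i)\equiv a_i(x)$ modulo $I^2$ for all $i$. Then there is a regular system of parameters $u_1',\ldots,u_n'$ with
\[
\Tr(u_i')=a_i\bigl(\N(u_1'),\ldots,\N(u_n')\bigr),\qquad 1\leq i\leq n .
\]
\end{prop}

\begin{proof}
Consider the ideals $\mathfrak c_d=\Tr(\m^dI)$ of $R^\sigma$. The invariant elements $\Tr(u_i)+a_i(x)$ lie in $\mathfrak c_0$ by Lemma~\ref{koszul}. Suppose that they lie in $\mathfrak c_d$ for some $d\geq0$, say
\[
\Tr(u_i)+a_i(x)=\Tr(w_i),\qquad w_i=\sum_jf_{ij}t_j,\quad f_{ij}\in\m^d .
\]
As $I\subset \m^2$, the elements $u_i'=u_i+w_i$ form a regular system of parameters. Expand $x_i'=\N(u_i+\sum_jf_{ij}t_j)$ by \eqref{norm}. All mixed terms lie in $\mathfrak c_{d+1}$, and so does
\[
\N(f_{ij}t_j)=\N(f_{ij})\,t_j^2=\Tr\bigl(\N(f_{ij})\,u_jt_j\bigr).
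\]
Therefore $x_i'\equiv x_i$ and $\Tr(u_i')=a_i(x)\equiv a_i(x')$ modulo $\mathfrak c_{d+1}$. The corrections $w_i\in\m^dI$ tend to zero, so we can pass to the limit.
\end{proof}

\section{Generators and relations}

Let $u,z$ be any adapted system with $\Tr(u_i)=a_i(x,z)$, as provided by Theorem~\ref{normalform}. We identify $P=k\llbracket x,z\rrbracket$ with $k\llbracket X,Z\rrbracket$ and denote its maximal ideal by $\m_P$. The $a_i$ form a regular sequence in $P$, because they do so in the free $P$-algebra $R$. Put
\[
S=P\llbracket T_M\mid M\subset\{1,\ldots,c\},\ |M|\geq 2\rrbracket ,
\]
and let $J\subset S$ be generated by the elements \eqref{R1} and \eqref{R2}, formed with subsets of $\{1,\ldots,c\}$.

\begin{theorem}\label{presentation}
The assignment $T_M\mapsto\Tr(u_M)$ defines an isomorphism of $P$-algebras $S/J\rightarrow R^\sigma$. The embedding dimension of $R^\sigma$ is $n+2^c-c-1$, and the given generators of $J$ form a minimal generating set.
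\end{theorem}

\begin{proof}
Write $t_M=\Tr(u_M)$ for all $M$. Then $t_\emptyset=0$ and $t_{\{i\}}=a_i$, in agreement with our conventions for $T_M$. Lemma~\ref{adapted} gives $R^\sigma=P+\sum_MPt_M$, so $S\rightarrow R^\sigma$ is surjective.

We check that $J$ maps to zero. Expanding $\sigma(u_D)=\prod_{i\in D}(u_i+a_i)$ yields
\begin{equation}\label{expansion}
t_D=\sum_{L\subsetneq D}a_{D\sm L}\,u_L ,
\end{equation}
and the trace of this equation is the relation $\rho_D$. Next, we have $t_Kt_M=\Tr(u_Ku_M)+\Tr(\sigma(u_K)u_M)$. Since $u_i^2=a_iu_i+x_i$ and $\sigma(u_i)u_i=x_i$,
\begin{align*}
u_Ku_M&=\sum_{L\subset K\cap M}a_{(K\cap M)\sm L}\,x_L\,u_{(K\cup M)\sm L},\\
\sigma(u_K)u_M&=x_{K\cap M}\sum_{L\subset K\sm M}a_{(K\sm M)\sm L}\,u_{L\cup(M\sm K)} .
\end{align*}
The term $L=K\cap M$ of the first line cancels the term $L=K\sm M$ of the second. Taking traces of the remaining terms gives the relation $\rho_{K,M}$.

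We turn to injectivity. We have $\rho_{K,M}\equiv T_KT_M$ modulo $\m_PS$, so $S/(J+\m_PS)$ is spanned by $1$ and the $T_M$. By completeness, these elements generate $S/J$ as a $P$-module. It therefore suffices to show that an element
\[
f=p+\sum_{|M|\geq 2}p_MT_M,\qquad p,\,p_M\in P,
\]
which maps to zero in $R$ lies in $J$. If all $p_M$ vanish, then $p=0$. Otherwise let $m\geq 2$ be the largest cardinality of a set with $p_M\neq 0$. For $|L|=m-1$, the coefficient of the basis element $u_L$ in the image of $f$ is, by \eqref{expansion},
\[
\sum_{i\notin L}a_i\,p_{L\cup\{i\}}=0 .
\]
So $(p_M)_{|M|=m}$ is a cycle of degree $m$ in the Koszul complex of the regular sequence $a_1,\ldots,a_c$. It is then a boundary: there are $r_D\in P$ for $|D|=m+1$ with $p_M=\sum_{j\notin M}a_jr_{M\cup\{j\}}$. The element $f+\sum_Dr_D\rho_D$ involves only indeterminates $T_M$ with $|M|<m$, and induction on $m$ gives $f\in J$.

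Let $\mathfrak n$ be the maximal ideal of $S$, let $\mathfrak t\subset S$ be generated by the indeterminates $T_M$, and let $\mathfrak a=(a_1,\ldots,a_c)\subset P$. Every term of \eqref{R1} and \eqref{R2} lies in $(\mathfrak aS+\mathfrak t)^2$. Hence $J\subset\mathfrak n^2$, and the embedding dimension equals $\dim(S)=n+2^c-c-1$.

It also follows that $\mathfrak nJ\subset\m_P\mathfrak aS+\mathfrak t^2$. Suppose that a $k$-linear combination $\sum\lambda_D\rho_D+\sum\lambda_{K,M}\rho_{K,M}$ lies in $\mathfrak nJ$. Modulo $\m_PS$ we get $\sum\lambda_{K,M}T_KT_M\in\mathfrak t^3$, so all $\lambda_{K,M}$ vanish. The coefficient of $T_M$ then shows that $\sum_{j\notin M}\lambda_{M\cup\{j\}}a_j\in\m_P\mathfrak a$ whenever $|M|\geq 2$. So all $\lambda_D$ vanish as well.
\end{proof}

\begin{cor}\label{edim}
The quotient of a power series ring in $n$ variables over $k$ by any involution with an isolated fixed point has embedding dimension $2^n-1$.
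\end{cor}

For $c=1$, Theorem~\ref{presentation} says that $R^\sigma$ is regular, which is a case of a theorem of Kir\'aly and L\"utkebohmert \cite{kl}. For $n=2c$ and $a_i=Z_i$ it is the completed form of the results of Richman \cite{richman} and of Campbell and Wehlau \cite{cw}. It also applies to every involution of an abelian variety over an algebraically closed field of characteristic $2$. Indeed, a nonempty fixed scheme is then a translate of a subgroup scheme, and so is a local complete intersection.

\section{Formal groups}

From now on $k$ is algebraically closed of characteristic $2$. By a formal group we mean a commutative formal Lie group $G=\operatorname{Spf}(R)$ of finite height, with $R=k\llbracket u_1,\ldots,u_g\rrbracket$. The fixed scheme of its sign involution $\iota$ is the finite group scheme $G[2]$. So the preceding sections apply with $c=n=g$, and the fixed ideal $I\subset\m^2$ is generated by the components of $[2](u)$.

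Let $\Phi(u,v)$ be the group law, and let $\partial_2\Phi$ be its Jacobian matrix with respect to $v$. We have $\iota(u)=\Phi(u,\iota([2](u)))$, and $\iota([2](u))\equiv[2](u)$ modulo $I^2$. Taylor expansion in $v$ gives a congruence of column vectors
\begin{equation}\label{firstorder}
\Tr(u)\equiv\partial_2\Phi(u,0)\cdot[2](u)\pmod{I^2}.
\end{equation}
The group scheme $G[2]$ records the group law only modulo $I$. Nevertheless, by commutativity, it determines the right hand side modulo $I^2$.

\begin{prop}\label{kernel}
Let $G$ and $G'$ be formal groups with $G[2]\cong G'[2]$, and let coordinates $u$ on $G$ be given. Then one can choose coordinates on $G'$ such that the two sign involutions of $k\llbracket u\rrbracket$ have the same fixed ideal $I$ and satisfy $\iota(u_i)\equiv\iota'(u_i)$ modulo $I^2$.
\end{prop}

\begin{proof}
Transport the restrictions of the $u_i$ from $G[2]$ to $G'[2]$ and lift them to $G'$. Both fixed ideals lie in the square of the maximal ideal, so the lifts are coordinates on $G'$. In these coordinates the fixed ideals coincide, say $I=(t_1,\ldots,t_g)$. The group laws $\Phi$ and $\Phi'$ are congruent modulo the ideal $\tilde I\subset k\llbracket u,v\rrbracket$ generated by the regular sequence $t_1(u),\ldots,t_g(u),t_1(v),\ldots,t_g(v)$. Write a component of $\Phi-\Phi'$ as
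\[
\Delta(u,v)=\sum_j\bigl(t_j(u)\,\alpha_j(u,v)+t_j(v)\,\beta_j(u,v)\bigr).
\]
We have $\Delta(u,v)=\Delta(v,u)$, and the regular sequence is a basis of $\tilde I/\tilde I^2$. Therefore $\beta_j(u,v)\equiv\alpha_j(v,u)$ modulo $\tilde I$. Setting $v=u$ gives
\[
\Delta(u,u)\equiv2\sum_jt_j(u)\,\alpha_j(u,u)=0\pmod{I^2}.
\]
So the series $[2](u)$ of the two groups agree modulo $I^2$. Since the $t_j(v)$ vanish to second order at $v=0$, the matrices $\partial_2\Phi(u,0)$ and $\partial_2\Phi'(u,0)$ agree modulo $I$. Now apply \eqref{firstorder}.
\end{proof}

We use covariant Dieudonn\'e theory. If $\mathbb D$ is the Cartier module of $2$-typical curves of $G$, then $G[2]$ is classified by $\mathbb D/2\mathbb D$, on which $V$ is nilpotent. As in the introduction, we say that $G[2]$ has \emph{type} $\tau=(\pi,h)$ if $\mathbb D/2\mathbb D$ has a $k$-basis $V^s\gamma_i$, $1\leq i\leq g$, $0\leq s<h_i$, with $F\gamma_{\pi(i)}=V^{h_i-1}\gamma_i$. Together with $FV=VF=0$, these equations determine the module.

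Kraft's classification (\cite{kraft}, see also \cite{oort, pu}) says that $\mathbb D/2\mathbb D$ is a direct sum of modules attached to cyclic words in the letters $F$ and $V$, none of which is a proper power. The module of a word of length $l$ has a basis $e_j$, $j\in\mathbb Z/l\mathbb Z$. If the $j$-th letter is $V$, then $Ve_j=e_{j+1}$ and $Fe_{j+1}=0$. If it is $F$, then $Ve_j=0$ and $Fe_{j+1}=e_j$.

As $V$ is nilpotent, each word that occurs contains the letter $F$ and can be cut into blocks $V^{h_i-1}F$. There are $\dim(\mathbb D/V\mathbb D)=g$ blocks in total. Let $\gamma_i$ be the first basis vector of the $i$-th block, and let $\pi$ send each block to its successor. Then $G[2]$ has type $(\pi,h)$. Since no word is a proper power, this type is \emph{reduced} in the following sense: for each $i$, the least period of the sequence
\[
s(i)=(h_i,\,h_{\pi(i)},\,h_{\pi^2(i)},\ldots)
\]
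is the length of the cycle of $\pi$ through $i$. A reduced type is determined, up to renumbering, by the multiset of the sequences $s(1),\ldots,s(g)$.

By Proposition~\ref{kernel} it is enough to study one formal group of each type $\tau$. Put $q_i=2^{h_i}$ and $Q(i,m)=q_i\,q_{\pi(i)}\cdots q_{\pi^{m-1}(i)}$, with $Q(i,0)=1$. Consider the tuple $\ell=(\ell_1,\ldots,\ell_g)$ given by
\[
\ell_i(u)=\sum_{m\geq0}2^{-m}\,u_{\pi^m(i)}^{Q(i,m)}\ \in\ \mathbb Q_2\llbracket u_1,\ldots,u_g\rrbracket .
\]
It satisfies $\ell_i(u)=u_i+\frac12\,\ell_{\pi(i)}(u_1^{q_i},\ldots,u_g^{q_i})$. The functional equation lemma of Honda and Hazewinkel (\cite{honda}; \cite{hazewinkel}, Section~10.2) gives two facts. First, the group law $\Phi(u,v)=\ell^{-1}(\ell(u)+\ell(v))$ has coefficients in $\mathbb Z_2$. Second, tuples $\alpha,\beta$ of power series over $\mathbb Z_2$ without constant terms are congruent modulo $2$ if and only if $\ell(\alpha)-\ell(\beta)$ has coefficients in $2\mathbb Z_2$. Let $G_\tau$ be the reduction of $\Phi$ to $k$.

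\begin{lemma}\label{standard}
The group $G_\tau$ has finite height, $G_\tau[2]$ has type $\tau$, and the sign involution satisfies
\[
\Tr(u_i)\equiv\N(u_{\pi(i)})^{q_i/2}\pmod{I^2}.
\]
\end{lemma}

\begin{proof}
For $\beta=(u_{\pi(i)}^{q_i})_i$ the definition of $\ell$ gives $\ell(\beta)=2\ell(u)-2u=\ell([2](u))-2u$. Hence $[2](u)=\beta$ over $k$. So $I$ is generated by the $u_{\pi(i)}^{q_i}$, and the height is $\sum_ih_i$.

Let $\gamma_i(t)$ be the curve with $i$-th coordinate $t$ and all other coordinates zero. Over $\mathbb Z_2$ its logarithm involves only the powers $t^{2^m}$. So these curves are $2$-typical, and they form a $V$-basis of the Cartier module. On logarithms of curves, $V$ acts by $t\mapsto t^2$ and $F$ acts by $\sum c_nt^n\mapsto\sum2c_{2n}t^n$. The identity
\[
\ell(\gamma_{\pi(i)}(t))=\gamma_{\pi(i)}(t)+\tfrac12\,\ell(\gamma_i(t^{q_i}))
\]
therefore gives $F\gamma_{\pi(i)}=V^{h_i-1}\gamma_i$. Over $k$ it follows that $V^{h_i}\gamma_i=2\gamma_{\pi(i)}$. So the $V^s\gamma_i$ with $0\leq s<h_i$ span $\mathbb D/2\mathbb D$. Their number is the height, so they form a basis.

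The Jacobian matrix $\ell'(u)$ has coefficients in $\mathbb Z_2$, because $2^m$ divides $Q(i,m)$. Differentiating $\ell(\Phi(u,v))=\ell(u)+\ell(v)$ at $v=0$ shows that it is inverse to $\partial_2\Phi(u,0)$. With $t_j=\Tr(u_j)$, the congruence \eqref{firstorder} thus becomes
\[
\sum_{m\geq0}\frac{Q(i,m)}{2^m}\;u_{\pi^m(i)}^{Q(i,m)-1}\;t_{\pi^m(i)}\equiv u_{\pi(i)}^{q_i}\pmod{I^2}.
\]
For $m\geq2$ we have $Q(i,m)-1\geq q_{\pi^{m-1}(i)}$, so the $m$-th summand lies in $I^2$. The remaining terms give
\[
t_i\equiv u_{\pi(i)}^{q_i}+\frac{q_i}{2}\,u_{\pi(i)}^{q_i-1}\,t_{\pi(i)}\equiv\bigl(u_{\pi(i)}^2+u_{\pi(i)}t_{\pi(i)}\bigr)^{q_i/2}\pmod{I^2},
\]
and the expression in brackets is $\N(u_{\pi(i)})$.
\end{proof}

\begin{prop}\label{monomial}
If $G[2]$ has type $(\pi,h)$, then $G$ has coordinates in which
\begin{equation}\label{model}
\Tr(u_i)=\N(u_{\pi(i)})^{q_i/2},\qquad 1\leq i\leq g .
\end{equation}
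\end{prop}

\begin{proof}
We have $G[2]\cong G_\tau[2]$. By Proposition~\ref{kernel} and Lemma~\ref{standard}, there are coordinates on $G$ in which \eqref{model} holds modulo $I^2$. Apply Proposition~\ref{rigid}.
\end{proof}

Conversely, the involution determines the type. The following argument is modelled on the canonical filtration of Ekedahl and Oort \cite{oort}.

\begin{prop}\label{recover}
If \eqref{model} holds, then the multiset of the sequences $s(i)$ depends only on the $k$-algebra $R$ with its involution.
\end{prop}

\begin{proof}
We have $\N(u_j)\equiv u_j^2$ modulo $\m I$, and hence $\Tr(u_i)\equiv u_{\pi(i)}^{q_i}$ modulo $\m I$. By Nakayama's lemma, $I$ is generated by the monomials $u_{\pi(i)}^{q_i}$.

For a subspace $U\subset\m/\m^2$ and an integer $b\geq1$, let $\Theta_b(U)\subset\m/\m^2$ consist of the classes of those $f\in\m$ for which
\[
\Tr(f)+y^{2^b}\in\m I+\m^{2^b+1}
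\]
holds for some $y\in\m$ with class in $U$. This definition uses no coordinates, and the condition depends only on the classes of $f$ and $y$ modulo $\m^2$.

The ideal on the right is monomial, and it contains $u_{\pi(i)}^m$ exactly when $m>\min(q_i,2^b)$. For $f=\sum\lambda_iu_i$ and $y=\sum\mu_iu_i$, the condition therefore says that
\[
\lambda_i=0\ \text{ if }h_i<b,\qquad\lambda_i=\mu_{\pi(i)}^{2^b}\ \text{ if }h_i=b,\qquad\mu_{\pi(i)}=0\ \text{ if }h_i>b .
\]
Suppose that $U$ is spanned by some of the $u_j$. Then $\Theta_b(U)$ is spanned by the $u_i$ with $h_i>b$ together with the $u_i$ with $h_i=b$ and $u_{\pi(i)}\in U$. By induction, the dimension of $\Theta_{b_1}\cdots\Theta_{b_m}(\m/\m^2)$ is the number of $i$ for which the first $m$ terms of $s(i)$ are lexicographically at least $(b_1,\ldots,b_m)$. Subtracting the corresponding number for $(b_1,\ldots,b_{m-1},b_m+1)$, we obtain the number of sequences $s(i)$ that begin with $b_1,\ldots,b_m$. These numbers determine the multiset.
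\end{proof}

\begin{theorem}\label{classification}
Let $G=\operatorname{Spf}(R)$ and $G'=\operatorname{Spf}(R')$ be formal groups of dimension $g\geq2$. Then the $k$-algebras $R^\iota$ and $(R')^\iota$ are isomorphic if and only if $G[2]\cong G'[2]$.
\end{theorem}

\begin{proof}
If $G[2]\cong G'[2]$, the two rings have the same presentation by Proposition~\ref{monomial} and Theorem~\ref{presentation}.

For the converse we use the local fundamental group, as in \cite{ls}, Section~3. The punctured spectrum of $R$ is simply connected by Zariski--Nagata purity, and $\iota$ acts freely on it. So it is the universal covering of the punctured spectrum of $R^\iota$, and $\iota$ is the only nontrivial deck transformation. The same holds for $R'$. An isomorphism $R^\iota\cong(R')^\iota$ lifts to the universal coverings, and global sections give a $k$-isomorphism $R\cong R'$ commuting with the involutions. Choose reduced types for $G[2]$ and $G'[2]$. By Propositions~\ref{monomial} and~\ref{recover} they agree up to renumbering, so $G[2]\cong G'[2]$.
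\end{proof}

\begin{proof}[Proof of the main theorem]
The map $A\rightarrow A/\iota$ is \'etale outside $A[2]$, and translations by $2$-torsion points commute with $\iota$. So it suffices to consider the image of the origin. Its completed local ring is $R^\iota$, where $\hat A=\operatorname{Spf}(R)$ is the formal group of $A$, and $\hat A[2]$ is the identity component of $A[2]$. Part $(i)$ now follows from Proposition~\ref{monomial} and Theorem~\ref{presentation}.

The group scheme $A[2]\cong\hat A[2]\times(\mathbb Z/2\mathbb Z)^r$ has order $2^{2g}$, so for given $g$ the group schemes $A[2]$ and $\hat A[2]$ determine each other. Hence $(ii)$ follows from Theorem~\ref{classification}. Finally, by \cite{oort} exactly $2^g$ group schemes occur as the $2$-torsion of a principally polarized abelian variety of dimension $g$, and they index the Ekedahl--Oort strata.
\end{proof}

We write a type by listing the $h_i$ along the cycles of $\pi$. An ordinary elliptic curve has type $(1)$ and a supersingular one has type $(2)$. For an ordinary abelian variety we get $a_i=X_i$. So the factors $X_i^3+X_i$ in the main theorem of \cite{schilson} can be replaced by $X_i$.

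\begin{example}
For $g=2$ there is a single relation,
\[
T^2+a_1a_2T+X_1a_2^2+X_2a_1^2=0 .
\]
The types $(1)(1)$ and $(1)(2)$ give the rational double points $D_4^1$ and $D_8^2$. The supersingular types $(1,3)$ and $(2)(2)$ give
\[
T^2+X_1^4X_2T+X_1^9+X_2^3\qquad\text{and}\qquad T^2+X_1^2X_2^2T+X_1X_2^4+X_1^4X_2 .
\]
These are Katsura's two elliptic double points, in the form recorded in \cite{matsumoto}, Section~2.1.
\end{example}

For $g=3$ there are seven generators and eleven relations. Table~\ref{threefolds} shows the eight principally polarized cases; the list of group schemes can be found in \cite{pries}. Its sixth and seventh rows show that the $2$-rank and the $a$-number do not determine the singularity.

\begin{table}[ht]
\centering
\begin{small}
\begin{tabular}{@{}ccll@{}}\toprule
$2$-rank & $a$-number & type & $(a_1,a_2,a_3)$\\ \midrule
3 & 0 & $(1)(1)(1)$ & $(X_1,X_2,X_3)$\\[2pt]
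2 & 1 & $(1)(1)(2)$ & $(X_1,X_2,X_3^2)$\\[2pt]
1 & 1 & $(1)(1,3)$ & $(X_1,X_3,X_2^4)$\\[2pt]
1 & 2 & $(1)(2)(2)$ & $(X_1,X_2^2,X_3^2)$\\[2pt]
0 & 1 & $(1,1,4)$ & $(X_2,X_3,X_1^8)$\\[2pt]
0 & 2 & $(1,2)(3)$ & $(X_2,X_1^2,X_3^4)$\\[2pt]
0 & 2 & $(1,3)(2)$ & $(X_2,X_1^4,X_3^2)$\\[2pt]
0 & 3 & $(2)(2)(2)$ & $(X_1^2,X_2^2,X_3^2)$\\ \bottomrule
\end{tabular}
\end{small}
\vspace{1mm}
\caption{Kummer singularities of principally polarized threefolds}\label{threefolds}
\end{table}

\section{Discrepancies}

Totaro showed that the quotient of $\mathbb G_m^3$ by inversion is terminal in characteristic $2$ (\cite{totaro}, Theorem~5.1). Its singularity is that of an ordinary Kummer threefold. For discrepancies of other wild cyclic quotients, see Yasuda \cite{yasuda}. The normal form \eqref{model} allows us to treat arbitrary abelian varieties.

Recall that $A$ is \emph{superspecial} if it is a product of supersingular elliptic curves. By \cite{oort75} this is equivalent to the $a$-number being $g$. In particular, it holds if and only if $q_i=4$ for all $i$.

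\begin{theorem}\label{discrepancy}
Let $A$ have dimension $g\geq3$. Then $X=A/\iota$ is log canonical. It is canonical if and only if $A$ is not a superspecial threefold. For $g\geq4$, it is terminal if and only if $A$ is not a superspecial fourfold.
\end{theorem}

\begin{proof}
A nonzero translation invariant $g$-form $\omega$ on $A$ is fixed by $\iota$, so it generates the canonical sheaf of $X$. For a normalized divisorial valuation $v$ of $k(X)$ or $k(A)$ put $\lambda(v)=1+\ord_v(\omega)$. Then $X$ is log canonical, canonical or terminal if and only if $\lambda(\bar v)$ is at least $0$, $1$ or $2$, respectively, for all divisorial valuations $\bar v$ of $k(X)$ centered at the image of the origin.

Take such a $\bar v$ and a valuation $v$ of $k(A)$ above it. Let $\mathfrak p$ be the maximal ideal of $v$, let $e$ be the ramification index and $\delta$ the exponent of the different, and put $d=\delta-e+1$. The Hurwitz formula reads
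\begin{equation}\label{hurwitz}
\lambda(v)=e\lambda(\bar v)+d .
\end{equation}
By Proposition~\ref{monomial} we can choose a regular system of parameters $u_1,\ldots,u_g$ of $\mathscr O_{A,0}$ satisfying \eqref{model} modulo $\m^m$, where $m>4^g\lambda(v)$. Put $w_i=v(u_i)\geq1$ and $W=\sum w_i$. Any form $\dlog f_1\wedge\ldots\wedge\dlog f_g$ has at most a simple pole along $v$, and $\omega$ is a unit multiple of $u_1\cdots u_g\dlog u_1\wedge\ldots\wedge\dlog u_g$. Hence $g\leq W\leq\lambda(v)$. If $\delta=0$, this gives $\lambda(\bar v)\geq g$.

Assume that $\delta>0$. Then $v$ is $\iota$-invariant and $d\geq1$, since the ramification is not tame. The definition of the different gives $\bar v(\Tr f)\geq\lfloor(v(f)+\delta)/e\rfloor$, so
\[
v(\Tr f)\geq v(f)+d\qquad\text{for all }f\in k(A)^\times .
\]
In particular $\iota(f)/f\in1+\mathfrak p$. Note that $\prod q_i\leq4^g$, because this product is the order of $\hat A[2]$. So $q_iw_{\pi(i)}<m$, and our choice of coordinates gives
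\begin{equation}\label{weights}
\Tr(u_i)\in u_{\pi(i)}^{q_i}(1+\mathfrak p),\qquad\text{hence}\qquad q_iw_{\pi(i)}\geq w_i+d .
\end{equation}
Multiply these inequalities and use the strict convexity of $w\mapsto\log(1+d/w)$:
\[
4^g\geq\prod_iq_i\geq\prod_i\Bigl(1+\frac d{w_i}\Bigr)\geq\Bigl(1+\frac{gd}W\Bigr)^g .
\]
Thus $W\geq gd/3$. Equality forces $w_i=d/3$ and $q_i=4$ for all $i$, so that $A$ is superspecial. By \eqref{hurwitz},
\[
e\lambda(\bar v)\geq W-d\geq(g-3)d/3\geq0 .
\]
So $X$ is log canonical, and $\lambda(\bar v)=0$ is possible only for a superspecial threefold.

Now let $g\geq4$ and $\lambda(\bar v)=1$, so that $W\leq\lambda(v)=d+e$. We show that $A$ is a superspecial fourfold. If $W\leq d+1$, then $d\geq g-1$ and $(g-3)d\leq3$. This gives $g=4$, $d=3$ and $W=gd/3$, as required.

The remaining case is $e=2$ and $W=\lambda(v)=d+2$. We claim that at most one $w_i$ is odd. For a uniformizer $\varpi$ of $v$ we have $v(\Tr\varpi)=d+1$, and $\iota$ acts trivially on the valuation ring modulo $\mathfrak p^{d+1}$. Hence
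\[
\Tr(f)/f\equiv v(f)\Tr(\varpi)/\varpi\pmod{\mathfrak p^{d+1}}
\]
for all $f\neq0$. Suppose that $w_1$ and $w_2$ are both odd. Then \eqref{weights} shows that
\[
y=u_{\pi(1)}^{q_1}\,u_1^{-1}\,u_{\pi(2)}^{-q_2}\,u_2
\]
lies in $1+\mathfrak p$. We have $\dlog y=\dlog u_1+\dlog u_2$, so in the expression for $\omega$ we may replace $\dlog u_2$ by $\dlog y=y^{-1}(y-1)\dlog(y-1)$. This gives $\lambda(v)>W$, a contradiction.

The claim yields $d+2=W\geq2g-1$, while $W\geq gd/3$ yields $(g-3)d\leq6$. So $g=4$ and $d\in\{5,6\}$. If $d=6$, then $W=gd/3$. If $d=5$, the $w_i$ are $1,2,2,2$ in some order, so \eqref{weights} gives $q_i\geq4$ and therefore $q_i=4$ for all $i$. In both cases $A$ is superspecial.

Finally, let $A$ be superspecial and let $v$ be the $\m$-adic valuation, for which $\lambda(v)=g$. Since $I\subset\m^4$, we have $\iota(f)/f\in1+\mathfrak p^3$ for all nonzero $f\in\mathscr O_{A,0}$, and hence for all $f\in k(A)^\times$. The different is generated by $\Tr(f)$, where $f$ generates the quadratic extension of valuation rings; if $e=2$ we may take $f=\varpi$. It follows that $d\geq3$, so $e\lambda(\bar v)\leq g-3$. Thus $X$ is not canonical for $g=3$ and not terminal for $g=4$.
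\end{proof}

\begin{cor}\label{irrational}
Let $g\geq3$. If $A$ is not a superspecial threefold, then $A/\iota$ is not rational.
\end{cor}

\begin{proof}
The form $\omega$ has no pole along any divisorial valuation of $k(X)$, whereas $\mathbb P^g_k$ carries no nonzero regular $g$-form.
\end{proof}

\section{Open questions}

\noindent
\emph{Rationality}. For $g\geq4$, Corollary~\ref{irrational} settles the part of \cite{schilson}, Question~5.2, that concerns rationality. For the superspecial threefold the form $\omega$ acquires a pole, and our argument gives no information.

\begin{question}
Is the Kummer variety of a superspecial abelian threefold in characteristic $2$ rational?
\end{question}

\medskip

\noindent
\emph{Odd characteristic}. Lemma~\ref{koszul} uses the identity $(\sigma-1)^2=0$, which makes the fixed ideal generated by invariants. So the proof does not carry over to automorphisms of odd prime order, although the statement of the classification has an analogue.

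\begin{question}
Let $\sigma$ be an automorphism of order $p$ of an abelian variety $A$ in characteristic $p>2$, with the origin as an isolated fixed point. Is the singularity of $A/\sigma$ determined by $A[p]$ with its action of $\sigma$?
\end{question}

\end{document}
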